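\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ph}{{\varphi}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[A short proof of the Rellich inequality on graphs]
{A short proof of the Rellich inequality on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller, Pinchover and Pogorzelski proved that a Hardy inequality and an
eikonal inequality on a graph together imply a weighted Rellich inequality.
We give a short proof, in which the two hypotheses are written as bounds for
finite sums and then added. No product rule is used, and Laplacians,
Schr\"odinger operators and subgraphs are treated at once. The argument also
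applies to arbitrary Hermitian matrices.
\\[2mm]
\noindent 2020 {\em Mathematics Subject Classification.}
Primary 39A12; Secondary 15A45, 31C20, 35R02.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Rellich's inequality \cite{Rel} is the second order counterpart of Hardy's
inequality. For $d\ge5$ and $\ph\in C_c^\infty(\R^d)$ it states that
\[
\int_{\R^d}|\Delta\ph|^2\,\mathrm{d}x\ge
\frac{d^2(d-4)^2}{16}\int_{\R^d}\frac{|\ph|^2}{|x|^4}\,\mathrm{d}x .
\]
Agmon \cite{Ag} showed that estimates of this kind follow from a Hardy
inequality when the weights obey an eikonal inequality. Devyver/Fraas/Pinchover
\cite{DFP} applied this principle to optimal Hardy weights, and Robinson
\cite{Ro} developed it for local Dirichlet forms.

The version for graphs is due to Keller/Pinchover/Pogorzelski
\cite[Theorem~1.1]{KPP}; see \cite{KL} for an application to elliptic
operators on the lattice. In the notation of Section~\ref{sec:statement}, let
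$w>0$ be a Hardy weight for the graph Laplacian $\Delta$, and let $g>0$ satisfy
$|\nabla g^{1/2}|^2\le\gamma gw$ with $0<\gamma<1$. Their theorem asserts that
\[
\|1_\ph\Delta\ph\|_{g/w}\ge(1-\gamma)\|\ph\|_{gw}
\]
for every finitely supported $\ph$. The proof rests on an identity obtained
from Green's formula and two discrete product rules. A second argument, based
on positive supersolutions, covers Schr\"odinger operators. Later,
Keller/Pogorzelski \cite[Theorem~3.1]{KP} proved a version for functions of
unbounded support. They treat potentials directly, by means of a Caccioppoli
inequality which is again derived from the Leibniz rule and Green's formula.

The purpose of this note is to remove the discrete calculus from the proof. The
idea is to regard the operator as a symmetric matrix $a$, to put $f=g^{1/2}$,
and to sum the identity
\begin{equation}\label{eq:means}
f(x)f(y)+\tfrac12\big(f(x)-f(y)\big)^2=\tfrac12\big(g(x)+g(y)\big)
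\end{equation}
against $a(x,y)\ph(x)\ph(y)$. The Hardy inequality bounds the first sum from
below, and the eikonal inequality does the same for the second. The
Cauchy--Schwarz inequality bounds the third sum from above, and the theorem
follows.

The underlying mechanism is not new. The use of the functions $g^{1/2}\ph$ and
$g\ph$ goes back to Agmon, and the two elementary inequalities below are used
in the same way in \cite{KPP}. In operator language, \eqref{eq:means} is the
double commutator formula behind IMS localization \cite[Theorem~3.2]{CFKS}.
Robinson \cite{Ro} points out its connection with the eikonal condition in the
local setting, and Filoche/Mayboroda/Tao \cite[Section~4]{FMT} use its matrix
form to prove decay of eigenvectors. Our contribution is the observation that,
in matrix form, it gives all the abstract Rellich inequalities of \cite{KPP} in
one step.

We state the theorem in Section~\ref{sec:statement}. In Section~\ref{sec:proof}
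we prove it from the definitions and compare the proof with the earlier ones.
Section~\ref{sec:herm}, which is not needed for the main theorem, extends it to
Hermitian matrices.

\section{The abstract Rellich inequality}\label{sec:statement}

Let $X$ be a countable set. For $Y\subseteq X$, we write $C_c(Y)$ for the real
functions on $X$ whose support is a finite subset of $Y$. Given $\ph\in C_c(Y)$
and $\mu:Y\to[0,\infty)$, we let $1_\ph$ be the indicator function of
$\supp\ph$ and put
\[
\|\ph\|_\mu^2:=\sum_{x\in Y}\mu(x)|\ph(x)|^2 .
\]

Fix a \emph{graph} $b:X\times X\to[0,\infty)$, which means that
$b(x,y)=b(y,x)$, $b(x,x)=0$ and $\sum_{z\in X}b(x,z)<\infty$ for all
$x,y\in X$. The graph need not be connected or locally finite. Fix also a
\emph{measure} $m:X\to(0,\infty)$ and a \emph{potential} $q:X\to\R$. For
$\ph\in C_c(X)$ and $h:X\to\R$, set
\begin{align*}
\Delta\ph(x)&:=\sum_{y\in X}b(x,y)\big(\ph(x)-\ph(y)\big),
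\qquad H\ph:=\frac1m\Delta\ph+q\ph,\\
|\nabla h|^2(x)&:=\frac12\sum_{y\in X}b(x,y)\big(h(x)-h(y)\big)^2 .
\end{align*}

\begin{defi}
A function $w:Y\to(0,\infty)$ is a \emph{Hardy weight} for $H$ on
$Y\subseteq X$ if
\begin{equation}\label{eq:hardy}
\sum_{X}\big(|\nabla\psi|^2+mq\psi^2\big)\ge\|\psi\|_{wm}^2,
\qquad\psi\in C_c(Y).
\end{equation}
\end{defi}

\begin{thm}[Abstract Rellich inequality, \cite{KPP}]\label{thm:main}
Let $w$ be a Hardy weight for $H$ on $Y\subseteq X$ and let $0<\gamma<1$.
Assume that $g:Y\to[0,\infty)$ obeys the eikonal inequality
\begin{equation}\label{eq:eik}
\frac12\sum_{y\in Y}b(x,y)\big(g^{1/2}(x)-g^{1/2}(y)\big)^2
\le\gamma\,(gwm)(x),\qquad x\in Y.
\end{equation}
Then every $\ph\in C_c(Y)$ satisfies
\begin{equation}\label{eq:rellich}
\|1_\ph H\ph\|_{gm/w}\ge(1-\gamma)\|\ph\|_{gwm}.
\end{equation}
For an individual $\ph\in C_c(Y)$, one may replace \eqref{eq:eik} by the weak
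eikonal inequality
\begin{equation}\label{eq:weak}
\frac12\sum_{x,y\in Y}b(x,y)\ph(x)\ph(y)\big(g^{1/2}(x)-g^{1/2}(y)\big)^2
\le\gamma\|\ph\|_{gwm}^2 .
\end{equation}
\end{thm}

\begin{rem}
The case $Y=X$, $m=1$, $q=0$ gives the main theorem of \cite{KPP}, Theorem~1.1
there. The further choice $g=w$ gives the analogue of Robinson's theorem,
\cite[Corollary~1.3]{KPP}. Theorem~\ref{thm:main} also contains the variants
for subsets, measures and potentials, namely Theorem~2.3, Corollary~2.5,
Theorem~6.1 and Proposition~6.3 of \cite{KPP}. The condition
$\sum_yb(x,y)g(y)<\infty$ imposed in those statements plays no role here.
\end{rem}

\section{Proof of the abstract Rellich inequality}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the symmetric matrix with entries $a(x,y)=-b(x,y)$ for $x\ne y$ and
$a(x,x)=\sum_{z\in X}b(x,z)+m(x)q(x)$. For $\psi\in C_c(X)$,
\begin{equation}\label{eq:matrix}
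\begin{aligned}
m(x)H\psi(x)&=\sum_{y}a(x,y)\psi(y),\\
\sum_X\big(|\nabla\psi|^2+mq\psi^2\big)&=\sum_{x,y}a(x,y)\psi(x)\psi(y).
\end{aligned}
\end{equation}
The first line is the definition of $H$, and the second follows by expanding
the square in $|\nabla\psi|^2$.

Let $\ph\in C_c(Y)$, $f=g^{1/2}$ and $N=\|\ph\|_{gwm}$. From now on, $x$ and
$y$ run through the finite set $\supp\ph$. The Hardy inequality
\eqref{eq:hardy} for $\psi=f\ph$ and the weak eikonal inequality
\eqref{eq:weak} read, respectively,
\begin{align}
\sum_{x,y}a(x,y)\ph(x)\ph(y)\,f(x)f(y)&\ge N^2,\label{eq:one}\\
\sum_{x,y}a(x,y)\ph(x)\ph(y)\,\frac{(f(x)-f(y))^2}{2}&\ge-\gamma N^2,
\label{eq:two}
\end{align}
since the diagonal terms in \eqref{eq:two} vanish. We add them and use
\eqref{eq:means}, the symmetry of $a$ and the Cauchy--Schwarz inequality:
\begin{align*}
(1-\gamma)N^2&\le\sum_{x,y}a(x,y)\ph(x)\ph(y)\,\frac{g(x)+g(y)}2\\
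&=\sum_x(mg\ph)(x)\,H\ph(x)\le N\,\|1_\ph H\ph\|_{gm/w}.
\end{align*}
This yields \eqref{eq:rellich}, which is trivial if $N=0$.

Finally, \eqref{eq:eik} implies \eqref{eq:weak}. Indeed, by
$2\ph(x)\ph(y)\le\ph(x)^2+\ph(y)^2$ and symmetry, the left hand side of
\eqref{eq:weak} is at most
\[
\sum_x\ph(x)^2\,\frac12\sum_yb(x,y)\big(f(x)-f(y)\big)^2\le\gamma N^2.
\qedhere
\]
\end{proof}

\begin{rem}[Comparison for the Laplacian]
After summation, \eqref{eq:means} is equivalent to the identity of
\cite[Lemma~2.1]{KPP}. That lemma is proven by expanding $\Delta(f\ph)$ with
the Leibniz rule, applying Green's formula twice, and cancelling the mixed
terms with a product formula for $\nabla(f\ph^2)$. This route passes through
$\Delta f$, so it needs $f$ to lie in the formal domain of $\Delta$, as well as
Green's formula for functions of infinite support. The proof of the Caccioppoli
inequality \cite[Proposition~1.5]{KP} likewise creates mixed terms by repeated
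use of the Leibniz rule and then recombines them.

In the proof above, mixed terms never appear and no operator is applied to $f$.
All that remains of Green's formula is the second line of \eqref{eq:matrix},
which is used already in the elementary case $g=1$. We do not address the
extension to functions of unbounded support in \cite{KP}.
\end{rem}

\begin{rem}[Comparison for Schr\"odinger operators]
The proof of \cite[Theorem~6.1]{KPP} takes a positive supersolution from the
Allegretto--Piepenbrink theorem, performs a ground state transform, and absorbs
the resulting potential by attaching a new vertex to the graph. None of this is
required above. The potential and the edges leaving $\supp\ph$ enter only
through the diagonal of $a$, and the diagonal does not contribute to
\eqref{eq:two}.
\end{rem}

\section{Hermitian matrices and magnetic operators}\label{sec:herm}

Once \eqref{eq:matrix} is written down, the graph structure is no longer
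needed. In this section functions are complex valued. Let $a:X\times X\to\C$
satisfy $a(y,x)=\overline{a(x,y)}$, and put $A\ph(x)=\sum_ya(x,y)\ph(y)$ for
finitely supported $\ph$.

\begin{thm}[Rellich inequality for Hermitian matrices]\label{thm:herm}
Let $w:X\to(0,\infty)$, $g:X\to[0,\infty)$ and $0<\gamma<1$. Assume that
$\sum_X\overline{\psi}A\psi\ge\|\psi\|_w^2$ for all finitely supported $\psi$,
and that
\[
\frac12\sum_{y\in X}|a(x,y)|\big(g^{1/2}(x)-g^{1/2}(y)\big)^2
\le\gamma\,(gw)(x),\qquad x\in X.
\]
Then $\|1_\ph A\ph\|_{g/w}\ge(1-\gamma)\|\ph\|_{gw}$ for all finitely supported
$\ph$.
\end{thm}

\begin{proof}
Let $f=g^{1/2}$ and $N=\|\ph\|_{gw}$. Replace $\ph(x)\ph(y)$ by
$\overline{\ph(x)}\ph(y)$ in \eqref{eq:one} and \eqref{eq:two}. Both sums are
real because $a$ is Hermitian. Inequality \eqref{eq:one} is the first
assumption for $\psi=f\ph$. Inequality \eqref{eq:two} follows from the second
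assumption, the symmetry of $|a|$ and
$2|\ph(x)\ph(y)|\le|\ph(x)|^2+|\ph(y)|^2$. Their sum is
\[
(1-\gamma)N^2\le\operatorname{Re}\sum_Xg\,\overline{\ph}\,A\ph,
\]
and the right hand side is at most $N\|1_\ph A\ph\|_{g/w}$.
\end{proof}

\begin{eg}
For an antisymmetric $\theta:X\times X\to\R$, consider the magnetic
Schr\"odinger operator
\[
H_\theta\ph(x)=\frac1{m(x)}\sum_{y\in X}b(x,y)
\big(\ph(x)-e^{i\theta(x,y)}\ph(y)\big)+q(x)\ph(x).
\]
The matrix of $A=mH_\theta$ is Hermitian, and $|a(x,y)|=b(x,y)$ for $x\neq y$.
Suppose that $\sum_Xm\overline\psi H_\theta\psi\ge\|\psi\|_{wm}^2$ for all
finitely supported $\psi$, and that \eqref{eq:eik} holds with $Y=X$. Then
Theorem~\ref{thm:herm}, applied with the weight $wm$, gives \eqref{eq:rellich}
for $H_\theta$. Here $w$ need not be a Hardy weight for the operator $H$
without magnetic field.
\end{eg}

\end{document}
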